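# Picking sequences with movable picks: 3/2 for chores and 2/3 for goods under arbitrary entitlements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We allocate indivisible items among agents with additive preferences and arbitrary entitlements. For chores, we determine the best possible approximation of the chore share of Feige and Huang: it is exactly 3/2. This improves the best known ratio, for both the chore share and the AnyPrice share, from 1.733 to 3/2. For goods, we improve the best known guarantee for the AnyPrice share from 3/5 to 2/3. Both allocations come from picking sequences computable in polynomial time.

## 1. Introduction

There are $m$ indivisible items and $n$ agents, with entitlements $b_i>0$ that sum to 1. For goods, agent $i$ has a nonnegative additive valuation $v_i$. For chores, she has a nonnegative additive cost function $c_i$. An allocation $(A_1,\dots,A_n)$ is a partition of the items.

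The *AnyPrice share* of Babaioff, Ezra and Feige [1] is a counterpart of the maximin share for unequal entitlements. Let $\pi$ range over nonnegative price vectors that sum to 1. Then
$$
\mathrm{APS}_i=\min_\pi\max_{X:\,\pi(X)\le b_i}v_i(X)\quad\text{(goods)},\qquad
\mathrm{APS}_i=\max_\pi\min_{X:\,\pi(X)\ge b_i}c_i(X)\quad\text{(chores)}.
$$

Feige and Huang [5] introduced a more demanding benchmark for chores. Sort the costs as $c_i(1)\ge c_i(2)\ge\cdots$, padded with zeros, and put $k=\lfloor 1/b_i\rfloor$. The *chore share* is
$$
\mathrm{CS}_i=\max\Big\{b_i\sum_t c_i(t),\ \ c_i(1),\ \ c_i(k)+c_i(k+1)\Big\}.
$$
It satisfies $\mathrm{CS}_i\le\mathrm{APS}_i$ [5].

**Previous results.** For chores with arbitrary entitlements, a 2-approximation of the APS appears in [1, 8]. Feige and Huang [5] obtained the ratio 1.733 for the chore share, and hence for the APS. For goods, Babaioff, Ezra and Feige [1] guaranteed 3/5 of the APS in 2021. To my knowledge these are the best known ratios, and they are the ones quoted in recent work [4, 9].

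**New results.**

> **Theorem 1.** Every chores instance has an allocation with
> $$c_i(A_i)\le\tfrac32\,\mathrm{CS}_i\le\tfrac32\,\mathrm{APS}_i\quad\text{for all } i.$$
> For the chore share, no constant smaller than $3/2$ is possible.

> **Theorem 2.** Every goods instance has an allocation with $v_i(A_i)\ge\frac23\,\mathrm{APS}_i$ for all $i$.

Both allocations can be computed in polynomial time.

The lower bound in Theorem 1 follows from an example in [5]. Take $n$ agents with equal entitlements and $2n+1$ chores of cost 1. The chore share is $2+1/n$, and some agent receives cost at least 3. What is new is the matching upper bound.

Theorem 1 thus settles the approximability of the chore share. I do not claim that either constant is optimal for the APS, for which ratio 1 is known to be impossible [6].

**Method.** We share the prefix-count view of weighted picking sequences taken by Chakraborty, Segal-Halevi and Suksompong [3]. They characterize fairness of a picking sequence by inequalities on the number of picks in each prefix. They maintain those inequalities by a divisor rule: the next pick goes to the agent with the largest ratio of entitlement to divisor.

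Our rules depend on the agents' preferences, and use prefix counts to let each agent move one important pick.

- For chores, an agent may take a large chore *early* and then sit out. We track her deficit in the prefix count and allow deficits to be traded against entitlement.
- For goods, an agent may *postpone* a valuable pick until some prefix is fully claimed.

Some other ingredients are borrowed. Using entitlements as budgets, with bids proportional to values, comes from [1]. Giving a chore to the agent with the lowest normalized cost resembles the bid-and-take algorithm of [8]. Updating entitlements after each item is inspired by poorman games [7]. Rounding to powers of two at a random scale is a standard device.

## 2. Preliminaries

**Ranks.** We use the reduction of Bouveret and Lemaître [2]. Replace the items by ranks $1,\dots,m$, where rank $t$ has, for each agent, her $t$-th largest value or cost. This does not change any share.

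An allocation of ranks defines a picking sequence. For goods, the owners of ranks $1,2,\dots,m$ pick their best remaining good in that order. For chores, the owners of ranks $m,m-1,\dots,1$ pick their cheapest remaining chore in that order. Each pick is at least as good for its owner as the corresponding rank. We may therefore assume that every $v_i(t)$ and $c_i(t)$ is nonincreasing in $t$.

We omit the index $i$ when discussing one agent. For $x>0$, let $\lceil x\rceil_2$ and $\lfloor x\rfloor_2$ be $x$ rounded up and down to an integer power of 2. Put $\lfloor0\rfloor_2=0$.

**Lemma 3.**

(a) For every $x>0$,
$$\int_{1/2}^1\lceil x/\kappa\rceil_2\,d\kappa=x,\qquad \int_{1/2}^1\lfloor x/\kappa\rfloor_2\,d\kappa=\frac x2 .$$

(b) Let $a_1\ge\dots\ge a_k$ be powers of 2, and let $C$ be an integer multiple of $a_k$. If $a_1+\dots+a_{k-1}<C$, then $a_1+\dots+a_k\le C$.

*Proof.* (a) Doubling $x$ doubles both sides, so assume $x\in(1/2,1]$. The first integral is then $2(x-\frac12)+(1-x)=x$. The second integrand is half the first, except at finitely many points.

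(b) The difference $C-(a_1+\dots+a_{k-1})$ is a positive integer multiple of $a_k$. ∎

## 3. Chores: proof of Theorem 1

Take the first rank, if any, that costs some agent 0. Give her this rank and all later ones, and delete them. If any chores remain, scale each agent's costs so that her original chore share is 1.

Call a chore *large* for an agent if it costs her more than $1/2$, and *small* otherwise. Her large chores are the ranks $1,\dots,T$ for some $T\ge0$. The definition of the chore share gives
$$
0<c(t)\le1,\qquad \sum_t c(t)\le 1/b,\qquad T\le 1/b. \tag{1}
$$

### 3.1 Charges

Each agent replaces her costs by *charges*. Define
$$
S=\sum_{t>T}c(t),\qquad D(\kappa)=\sum_{t>T}\lceil c(t)/\kappa\rceil_2\quad(1/2\le\kappa\le1).
$$
We first define the charges of small chores.

**Lemma 4.** There are $\gamma\in(0,1)$ and a nondecreasing function $w_0:(0,\frac12]\to(0,\gamma]$ with the following properties.

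(i) The sum $S_0=\sum_{t>T}w_0(c(t))$ satisfies $S_0\le S$ and $S_0\le(1-\gamma)D(1)$.

(ii) If $\frac12\ge x_1\ge\dots\ge x_k>0$ and $\sum_{j<k}w_0(x_j)<1$, then $\sum_{j\le k}x_j\le\frac32$.

*Proof.* If $D(1)\le\frac32S$, take $\gamma=\frac13$ and $w_0(x)=\frac23\lceil x\rceil_2$. Then $S_0=\frac23D(1)$, which gives (i). Lemma 3(b) with $C=\frac32$ gives (ii).

If $D(1)>\frac32S$, take
$$
\gamma=\frac38,\qquad w_0(x)=\min\Big\{\frac38,\ \frac{6x+\lceil x\rceil_2}{8}\Big\}.
$$
Since $\lceil x\rceil_2<2x$, we have $S_0\le S$. Also $S_0\le(6S+D(1))/8\le\frac58D(1)$. This proves (i).

Property (ii) is trivial for $k\le3$, so let $k\ge4$. Call $x$ *capped* if $w_0(x)=\frac38$. Let $h$ be the number of capped terms among $x_1,\dots,x_{k-1}$. These terms come first, and $h\le2$. We use three facts:

- Every $x>\frac14$ has $w_0(x)>\frac14$.
- Every uncapped $x>\frac14$ has $w_0(x)=\frac34x+\frac1{16}$.
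- Every uncapped $x$ has $w_0(x)\ge\frac78x$.

Suppose first that $x_k>\frac14$. Then $k=4$ and $h\le1$.

- If $h=0$, then $x_1+x_2+x_3<\frac{13}{12}$. The total is below $\frac43\cdot\frac{13}{12}<\frac32$.
- If $h=1$, then $x_2+x_3<\frac23$, so $x_4<\frac13$. The total is below $\frac12+\frac23+\frac13=\frac32$.

Now suppose that $x_k\le\frac14$. The uncapped terms among $x_1,\dots,x_{k-1}$ sum to less than $(8-3h)/7$.

- If $h\le1$, the total is below $\frac h2+\frac{8-3h}7+\frac14\le\frac{41}{28}<\frac32$.
- If $h=2$ and $k=4$, then $w_0(x_3)<\frac14$, so $x_3\le\frac14$. The total is at most $\frac32$.
- If $h=2$ and $k\ge5$, then $x_k<\frac17$. The total is below $1+\frac27+\frac17<\frac32$. ∎

For a function $w$ on the ranks, write $w({>}t)=\sum_{s>t}w(s)$.

**Lemma 5.** Each agent can split her large chores into an initial segment of *top* chores and a remaining segment of *middle* chores, and choose $\beta\in(0,1)$ and $\kappa\in[\frac12,1]$, so that the charges
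$$
w(t)=\begin{cases}1&t\text{ top},\\ \beta&t\text{ middle},\\ w_0(c(t))&t\text{ small}\end{cases}
$$
are nonincreasing and satisfy the following.

- **(C1)** $\sum_t w(t)\le1/b$.
- **(C2)** $w({>}t)\ge(T-t)\,w(t)$ for every $t\le T$.
- **(C3)** If there are middle chores, then each costs at most $\frac32-\kappa$, and $0<(1-\beta)D(\kappa)\le S_0$.

*Proof.* If there are no small chores, make every chore top. The claims follow from (1).

Otherwise $S$, $S_0$ and $D(\kappa)$ are positive. Let $L(\kappa)$ be the number of large chores of cost at most $\frac32-\kappa$, and put $E=\sum_{t\le T}(1-c(t))$. Then
$$
\int_{1/2}^1L(\kappa)\,d\kappa=E,\qquad \int_{1/2}^1D(\kappa)\,d\kappa=S,
$$
where the second identity is Lemma 3(a). Hence some $\kappa$ satisfies $S\,L(\kappa)\ge E\,D(\kappa)$. Fix it, and write $L=L(\kappa)$ and $D=D(\kappa)$.

Let the $L$ chores just counted be the middle chores, and set
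$$
\beta=1-\frac{S_0}{\max\{L,D\}}.
$$
This gives (C3). Since $D\ge D(1)$, Lemma 4(i) gives $\beta\ge\gamma$, so $w$ is nonincreasing.

The total charge is $T-(1-\beta)L+S_0$. If $L\ge D$, this equals $T\le1/b$. If $L<D$, it equals
$$
T+S_0(1-L/D)\le T+S(1-L/D)\le T+S-E=\sum_t c(t)\le1/b.
$$
This proves (C1).

For a middle chore $t$, we have $w({>}t)=\beta(T-t)+S_0$. For a top chore $t$, we have $w({>}t)=(T-t)-(1-\beta)L+S_0\ge T-t$. This proves (C2). ∎

### 3.2 The algorithm

Each agent has a *rate* $r$, a *debt* $d$ and an *allowance* $B$. Initially $r=d=b$ and $B=1$. The rate is her current entitlement. Without the trades in Step 3, her debt in round $t$ would be $bt$ minus the number of chores she holds, which is her deficit in the prefix count.

An agent who takes a middle chore *rests* until the end of round $T$ and then changes her charges. Below, $w_i$ always denotes the current charges of agent $i$.

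For $t=1,\dots,m$, do the following.

1. Call $i$ a *debtor* if $d_i>0$. Give chore $t$ to a debtor $j$ maximizing $w_j({>}t)/w_j(t)$, and let $\rho$ be this maximum. If $t=m$, stop. Otherwise $\rho>0$.

2. Compute a new rate $r'$ and an amount $\theta$ from the data of agent $j$.
   - If $t$ is top or small for her, put
   $$\theta=\max\{0,1-d\},\qquad r'=\max\{0,r-\theta/\rho\},$$
   and replace $B$ by $\max\{0,B-w(t)\}$.
   - If $t$ is middle for her, she starts resting. Put
   $$r'=\min\{r,(1-\beta)/S_0\},\qquad \theta=1-d-r'(T-t).$$

3. For the other debtors choose amounts $\theta_i\in[0,d_i]$ that sum to $\theta$. Update
$$d_i\leftarrow d_i-\theta_i,\quad r_i\leftarrow r_i+\theta_i/\rho,\qquad d_j\leftarrow d_j-1+\theta,\quad r_j\leftarrow r'.$$

4. Add $r_i$ to $d_i$ for every agent $i$. Each resting agent with $T=t$ stops resting, sets $B=1$, and from now on uses the charges $w(s)=\lceil c(s)/\kappa\rceil_2$ for $s>T$.

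**Lemma 6.** Every step can be carried out, and the following hold at the start of each round $t$.

- **(I0)** All rates are nonnegative, $\sum_i r_i\ge1$, and $\sum_i d_i\ge1$.
- **(I1)** An agent who is not resting has $d\ge0$ and $d\,w(t)+r\,w({>}t)\le B$.
- **(I2)** An agent who holds no chore and has $t\le T$ satisfies $d+r(T-t)\le1$.
- **(I3)** A resting agent satisfies $d+r(T-t)=0$ and $rD(\kappa)\le1$.

*Proof.* For $t=1$ these follow from (C1) and (1). Assume that they hold in round $t$.

By (I0), a debtor exists. By (I3), no debtor is resting. By (I1), every debtor has $B>0$. So Step 1 is well defined. Now assume $t<m$.

*The recipient.* We show that
$$
0\le\theta\le\max\{0,1-d_j\},\qquad r_j-r'\le\theta/\rho, \tag{2}
$$
and that $j$ satisfies her invariant, still with index $t$, after Step 3.

Suppose that $t$ is top or small for $j$. Then (2) is immediate. If $d\ge1$, her debt falls by 1 and her rate is unchanged, so both sides of (I1) fall by $w(t)$. If $d<1$, her new debt is 0, and
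$$
r'w({>}t)=\max\{0,\ r\,w({>}t)-(1-d)w(t)\}\le\max\{0,\ B-w(t)\}.
$$
In both cases (I1) is preserved.

Suppose that $t$ is middle for $j$. She held no chore before: a top chore would have made $B=0$, and after a middle chore she would still be resting. Thus $B=1$, and (I2) together with $0\le r'\le r$ gives $0\le\theta\le1-d$.

If $r'=r$, then (2) follows. Otherwise $r'S_0=1-\beta$. Using (I1) and $w({>}t)=\beta(T-t)+S_0$, we get
$$
(r-r')\,w({>}t)\le(1-d\beta)-r'\beta(T-t)-(1-\beta)=\beta\theta .
$$
Since $\rho=w({>}t)/\beta$, this proves (2). Her new debt is $-r'(T-t)$, and $r'D(\kappa)\le1$ by (C3). So (I3) holds.

*The other debtors.* By (I0), their debts sum to at least $1-d_j$. By (2), the amounts $\theta_i$ exist. For such an agent, the left side of (I1) changes by
$$\theta_i\big(w_i({>}t)/\rho-w_i(t)\big)\le0,$$
by the choice of $\rho$. If (I2) applies to her, then (C2) gives $\rho\ge T_i-t$. The left side of (I2) therefore changes by $\theta_i\big((T_i-t)/\rho-1\big)\le0$.

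*The sums.* By (2), Step 3 does not decrease the total rate. It decreases the total debt by exactly 1, and Step 4 increases the total debt by at least 1. So (I0) is preserved.

*Passing to round $t+1$.* Replacing $d$ by $d+r$ and $t$ by $t+1$ leaves $d+r(T-t)$ unchanged. This preserves (I2) and (I3) wherever they still apply. For (I1), we use $d\ge0$ and the monotonicity of the charges:
$$
(d+r)\,w(t+1)+r\,w({>}t+1)=d\,w(t+1)+r\,w({>}t)\le d\,w(t)+r\,w({>}t)\le B.
$$
Finally, an agent who stops resting has debt 0 before Step 4 and debt $r$ after it. With her new charges, the left side of (I1) is $rD(\kappa)\le1$. ∎

### 3.3 The cost of a bundle

By Lemma 6, every chore is assigned, and an agent receives a chore only while her allowance is positive. Consider the first chore that an agent receives.

- **It is top.** Her allowance becomes 0, so she receives nothing else. Her cost is at most 1.
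- **It is small.** Then all her chores are small, and all but the last have total charge below 1. By Lemma 4(ii), her cost is at most $\frac32$.
- **It is middle.** It costs at most $\frac32-\kappa$, and her later chores are small. Their charges $\lceil c(s)/\kappa\rceil_2$ are nonincreasing powers of 2, each at most 1. All but the last sum to less than 1, so by Lemma 3(b) they sum to at most 1. These chores therefore cost at most $\kappa$ in total, and her cost is at most $\frac32$.

This proves Theorem 1. ∎

## 4. Goods: proof of Theorem 2

We use the dual description of the APS from [1]: *if $z\le\mathrm{APS}_i$, there is a probability distribution on bundles of value at least $z$ under which each good appears with probability at most $b_i$.*

Agents with APS equal to 0 take no part. Every other agent fixes a target $z$ with $0<z\le\mathrm{APS}$ and scales her values so that $z=3$. We give each such agent value at least 2. Taking $z=\mathrm{APS}$ proves the theorem.

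### 4.1 Choosing a threshold

Given $\delta\in[\frac12,1]$, an agent calls good $t$

- *big* if $v(t)\ge2$;
- an *anchor* if $2-\delta\le v(t)<2$;
- a *filler* if $v(t)<2-\delta$.

These classes are consecutive intervals of ranks. Every filler has value below $\frac32$. Define
$$f(t)=\min\{1,\lfloor v(t)/\delta\rfloor_2\}.$$
Then $v(t)\ge\delta f(t)$, and $f(t)=1$ whenever $v(t)\ge1$, in particular for every anchor. Let $g$ be the number of big goods, $a$ the number of anchors, and $F$ the sum of $f$ over the fillers.

**Lemma 7.** We have
$$
g+\frac13\sum_{t\text{ not big}}v(t)\ge\frac1b. \tag{3}
$$
Moreover, there is a $\delta\in[\frac12,1]$ such that
$$
g+pa+(1-p)F\ge\frac1b\qquad\text{for every }p\in[\tfrac12,\tfrac23]. \tag{4}
$$

*Proof.* Put $\nu=1/b-g$. If $\nu\le0$, there is nothing to prove.

Divide the probabilities in the dual description by $b$. The bundles that contain a big good then have total weight at most $g$. Discard them and scale the remaining weights down if necessary. We obtain weights $\lambda_X\ge0$ of total $\nu$, on bundles $X$ that have value at least 3 and no big good. Each good lies in bundles of total weight at most 1. Summing values gives (3).

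Choose $\delta$ uniformly from $[\frac12,1]$, and define
$$
Y_X=\mathbf 1[X\text{ contains an anchor}]+\sum_{t\in X}f(t).
$$
We claim that $\mathbb E\,Y_X\ge3$ for each of these bundles.

Suppose $X$ has $k$ goods of value at least 1, and its other goods have total value $s$. A good with $v(t)<1$ has $f(t)=\lfloor v(t)/\delta\rfloor_2$, so $\mathbb E f(t)=v(t)$ by Lemma 3(a). Hence $\mathbb E\sum_{t\in X}f(t)=k+s$. This proves the claim when $k=0$ or $k\ge3$.

For $k\in\{1,2\}$, let $1+u$ be the largest value in $X$, where $0\le u<1$. The bundle contains an anchor with probability $\min\{1,2u\}$.

- If $k=1$, then $k+s\ge3-u\ge3-\min\{1,2u\}$.
- If $k=2$, then $k+s\ge\max\{2,3-2u\}=3-\min\{1,2u\}$.

This proves the claim. Consequently, some $\delta$ satisfies
$$
3\nu\le\sum_X\lambda_XY_X\le\min\{a,\nu\}+a+F.
$$
Thus $a+F\ge2\nu$ and $2a+F\ge3\nu$. These are (4) at $p=\frac12$ and $p=\frac23$, and the left side of (4) is linear in $p$. ∎

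Each agent fixes such a $\delta$. From now on we use only (3) and (4).

### 4.2 The auction

The goods are sold in rank order for artificial money. Let $t$ be the first unsold good. An agent is *active* until her bundle has value at least 2. She becomes *anchored* when she receives her first anchor, and we write $pb$ for the price she paid for it.

A bid has an amount and a deadline. Every active agent has a standing *urgent bid*, with deadline $t$ and the following amount.

| State of the agent | Class of good $t$ | Amount |
|---|---|---|
| unanchored | big | $b$ |
| unanchored | anchor | $b/2$ |
| unanchored | filler | $b\,v(t)/3$ |
| anchored | any | $(1-p)\,b\,f(t)$ |

In either state, the amount is nonincreasing in $t$.

The auction keeps a list of *requests*, initially empty, with at most one request per agent. Suppose an active agent is unanchored, has no request on the list, and regards $t$ as an anchor. Then she also has a standing *patient bid*. Its amount is $2b/3$, and its deadline is the rank of her last anchor.

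Let $N(K)$ be the number of listed requests with deadline at most $K$. While unsold goods and active agents both remain, repeat the following.

1. Select a highest standing bid, and set the current price $P$ to its amount. List a request for its owner with the bid's deadline, replacing any earlier request of hers.
2. If $N(K)=K-t+1$ for some $K\in\{t,\dots,m\}$, take the largest such $K$. Give goods $t,\dots,K$ to the owners of the requests with deadline at most $K$, in order of deadline. Each pays $P$. Remove these requests and set $t\leftarrow K+1$.

Any goods left at the end are assigned arbitrarily.

**Lemma 8.**

(a) Every served request receives a good no later than its deadline. A selected urgent bid immediately buys good $t$ at the amount bid. The auction terminates.

(b) The price $P$ never increases, and every anchored agent has $p\in[\frac12,\frac23]$.

(c) No agent pays more than $b$ in total. An active agent has paid less than $b$.

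*Proof.* (a) We maintain the prefix inequalities
$$N(K)\le K-t\qquad(t\le K\le m)$$
at the start of every iteration. Step 1 raises each count by at most 1. Hence the $j$-th earliest deadline is at least $t+j-1$, and Step 2 meets all deadlines.

If there is no sale, the inequalities persist. After a sale ending at $K$, consider $K'>K$. By maximality of $K$, the new count is at most $(K'-t)-(K-t+1)=K'-(K+1)$, as required.

A selected urgent bid raises $N(t)$ from 0 to 1, so it buys good $t$ at once. Every iteration sells a good or lists a patient request, and each agent lists at most one patient request. So the auction terminates.

(b) We show by induction that no standing bid exceeds $P$ at the end of an iteration. This is clear if there is no sale.

After a sale, the urgent bid of an agent whose state is unchanged cannot increase. A new patient bid can appear only if the previous first unsold good was big for that agent. In that case her urgent bid shows that $P\ge b$.

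Consider an agent who has just become anchored. Her urgent bid of $b/2$ was standing in Step 1, so $P\ge b/2$. Her request was listed at a price of at most $2b/3$, and by induction the price has not risen since. Thus $p\in[\frac12,\frac23]$, and her new bid is at most $b-P\le P$.

(c) An agent who buys a big good pays $b$ and becomes inactive.

An agent who buys only fillers pays $b/3$ times their value. While she is active, this value is below 2. Her final value is below 3. This is clear if her last good has value below 1. Otherwise all her goods have value at least 1, so she has at most two, and each has value below $\frac32$.

Finally, consider an anchored agent. While she is active, the goods she bought after her first anchor have total value below $\delta$. Their $f$-values therefore sum to less than 1, and she has paid less than $b$. By Lemma 3(b), her last purchase brings this sum to at most 1. So she pays at most $pb+(1-p)b=b$. ∎

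### 4.3 Every agent reaches her target

Suppose that some agent is still active at the end. Then every good was sold. By Lemma 8(c), the total revenue is less than $\sum_i b_i=1$. We show that it is at least 1, using this agent's classification of the goods.

Every good is sold at a price at least her urgent bid in that iteration. In particular, every big good is sold for at least $b$.

**Case 1: she never becomes anchored.** Her urgent amounts are nonincreasing in rank, so each filler $s$ is sold for at least $b\,v(s)/3$.

If she has anchors, consider the iteration in which the last one is sold. She has no request on the list in this iteration, since it would be served with a big good or an anchor. Hence in Step 1 she had a standing bid of at least $2b/3$: the urgent bid if the first unsold good was big, and the patient bid otherwise. Prices never increase, so every anchor $s$ is sold for at least $2b/3\ge b\,v(s)/3$.

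By (3), the revenue is at least 1.

**Case 2: she becomes anchored at price $pb$, in a sale ending at rank $K$.** Every good of rank at most $K$ is sold for at least $pb$. Every good $s>K$ is sold for at least $(1-p)b\,f(s)$. Since $p\ge\frac12$, every filler $s$ is sold for at least $(1-p)b\,f(s)$.

Every anchor is sold for at least $pb$. Indeed, if her served request was patient, all her anchors have rank at most $K$. If it was urgent, then $p=\frac12$, and each later anchor is sold for at least $(1-p)b=pb$.

The revenue is therefore at least $b\big(g+pa+(1-p)F\big)$, which is at least 1 by (4).

Both cases give a contradiction. Hence every participating agent receives value at least 2, which proves Theorem 2. ∎

## 5. Running time

Assume that the input is rational.

For chores, the chore share is given by an explicit formula. The functions $L(\kappa)$ and $D(\kappa)$ are step functions with $O(m)$ rational breakpoints. A suitable $\kappa$ is found by testing the breakpoints and one point in each interval. The algorithm then runs for $m$ rounds.

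For goods, we need not compute the APS. Scale an agent's values to integers with sum $V$, so that her APS is an integer in $[0,V]$. Call a target $z>0$ *admissible* if, after rescaling it to 3, inequalities (3) and (4) hold for some $\delta$. This can be tested in polynomial time, because $a$ and $F$ are step functions of $\delta$ with $O(m)$ breakpoints.

Treat 0 as admissible and $V+1$ as inadmissible. Binary search finds an admissible integer $z$ such that $z+1$ is inadmissible. By Lemma 7, $z+1>\mathrm{APS}$, so $z\ge\mathrm{APS}$. The analysis of the auction uses only admissibility, so the agent receives value at least $\frac23z$. The auction has at most $m+n$ iterations.

In both algorithms, each iteration multiplies a common denominator of the stored numbers by an integer of polynomial bit length. All numbers therefore have polynomial size.
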